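\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{ex}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ar}{A_{\mathbf{r}}}
\newcommand{\At}{A_{\mathbf{t}}}

\begin{document}
\title[Longest monochromatic progressions in pattern sequences]{The longest monochromatic arithmetic progressions in the Rudin--Shapiro word and other pattern sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color each $n\in\N$ by the parity of the number of occurrences of a pattern $v$ in its binary expansion. For the Rudin--Shapiro word ($v=11$), Sobolewski found the sharp bound on the length of a monochromatic arithmetic progression of difference $d$ that starts at $0$. We allow any starting point. For odd $d>2^{12}$ we prove that the length is at most $(d+7)/2$, and less than $d/2$ unless $d=2^k\pm1$. For the Thue--Morse word we obtain the sharp bound $d+5$. Together with Sobolewski's computations for small $d$, this settles two of his conjectures. Moreover, for every pattern containing a $1$ and every $d$ we determine the maximal length up to an error $O(\sqrt d)$. This proves his conjecture on the limit points of the ratio of the length to the difference.
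\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For a nonempty binary word $v$, called a \emph{pattern}, let $e_v(n)$ count the possibly overlapping occurrences of $v$ in the binary expansion of $n$. In this paper $v$ always contains a $1$, and expansions are padded with zeros on the left. The sequence $(e_v(n)\bmod 2)_{n\ge0}$ is the Thue--Morse word $\mathbf t$ when $v=1$, and the Rudin--Shapiro word $\mathbf r$ when $v=11$.

Each of these words is a $2$-coloring of $\N=\{0,1,\ldots\}$, so van der Waerden's theorem \cite{vdW27} provides monochromatic arithmetic progressions of every finite length. To measure how long they can be once the difference $d\geq 1$ is prescribed, put
$$A_v(n,d)=\inf\{i\ge1: e_v(n+id)\not\equiv e_v(n)\pmod 2\},\qquad A_v(d)=\sup_{n\in\N}A_v(n,d).$$
We write $\At$ for $A_1$ and $\Ar$ for $A_{11}$. Morgenbesser, Shallit and Stoll \cite{MSS11} proved that $\At(0,d)\le d+4$. For an arbitrary starting point, Parshina \cite{Par17} and Aedo, Grimm, Nagai and Staynova \cite{AGNS22} obtained the following.

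\begin{thm}[\cite{Par17,AGNS22}] \label{thm:oldTM}
We have $\At(2d)=\At(d)$, and $\At(d)\le 2^k+4$ for $d<2^k$. If $k\ge2$, then $\At(2^k+1)=2^k+2$, while $\At(2^k-1)$ equals $2^k+4$ for even $k$ and $2^k$ for odd $k$.
\end{thm}

General patterns were taken up by Sobolewski \cite{Sob24}, whose main theorem concerns the Rudin--Shapiro word.

\begin{thm}[{\cite[Theorem 1.4]{Sob24}}] \label{thm:Sob1}
If $d\ge3$, then $\Ar(0,d)\le(d+3)/2$. For odd $d\ge3$ we have $\Ar(0,d)<d/2$, unless $d=39$ or $d$ has the form $2^k\pm1$.
\end{thm}

The proof is a computer-assisted analysis of several hundred cases, and it uses the assumption that the progression starts at $0$. Without that assumption, the same paper gives exact values for two families of differences and a weaker bound for the rest.

\begin{thm}[{\cite[Theorems 1.5--1.7, Proposition 6.1]{Sob24}}] \label{thm:Sob2}
We have $\Ar(2d)=\Ar(d)$, and $\Ar(d)\le2^{k+1}$ for $d<2^k$. If $k\ge5$, then $\Ar(2^k+1)=2^{k-1}+2$, while $\Ar(2^k-1)$ equals $2^{k-1}+3$ for odd $k$ and $2^{k-1}+1$ for even $k$.
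\end{thm}

Later, Aedo et al.\ \cite{AGMNS24} studied wider classes of automatic words, and Joshi and Rust \cite{JR25} studied small values of $\At(d)$ and the positions of longest progressions. Spiegelhofer's theorem on the level of distribution of $\mathbf t$ \cite{Spi20} controls progressions on average over $d$. As far as we know, the general upper bounds in Theorems \ref{thm:oldTM} and \ref{thm:Sob2}, which can be as large as about $2d$ and $4d$, have not been improved.

Our first two results give the sharp bounds for an arbitrary starting point.

\begin{thm} \label{thm:RS}
Let $d>2^{12}$ be odd. Then
$$\Ar(d)\le\frac12(d+7).$$
In fact:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item $\Ar(d)=(d+7)/2$ if $d=2^k-1$ with $k$ odd;
\item $\Ar(d)=(d+3)/2$ if $d=2^k+1$, or $d=2^k-1$ with $k$ even;
\item $\Ar(d)<d/2$ in all other cases.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm:TM}
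Let $d>2^{12}$ be odd. Then $\At(d)\le d+5$, with equality precisely when $d=2^k-1$ and $k$ is even. If $d$ is not of the form $2^k\pm1$, then $\At(d)<d/2$.
\end{thm}

\begin{rem}
Conjectures 3 and 4 of \cite{Sob24} assert the bounds $\At(d)\le d+5$ for $d\ge1$ and $\Ar(d)\le(d+7)/2$ for $d\ge23$, with the above cases of equality. Since doubling $d$ changes neither $\At(d)$ nor $\Ar(d)$, our theorems reduce both conjectures to $d\le2^{12}$. Sobolewski computed all values in that range \cite{Sob24,Git} and drew the conjectures from them. Granting that computation, which we have not repeated, both conjectures hold in full. Without it, they follow for all $d>2^{14}$, because Theorems \ref{thm:oldTM} and \ref{thm:Sob2} give the bound $2^{13}$ whenever the odd part of $d$ is below $2^{12}$.
\end{rem}

The next result applies to every pattern and every difference. For a word $w$, let $S(w)$ be the set of nonempty proper suffixes of $v$ that are prefixes of $w$. List the words $x$ of length $|v|-1$ in lexicographic order, and for $l\in\N$ define two constants:
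\begin{itemize}
\item $2^{|v|-1}\lambda_v(l)$ is the largest number of consecutive words $x$ in the list with $S(x)=S(z)$, maximized over $z\in\{0,1\}^l$;
\item $2^{|v|-1}\mu_v(l)$ is the length of the longest initial segment of the list on which $S(x)=S(0^l)$.
\end{itemize}
Both constants equal $1$ for $\mathbf t$ and $1/2$ for $\mathbf r$.

We also need two sets $\mathcal Q_v$ and $\mathcal Q_{0,v}$. Each consists of $1$, the numbers $2^k+1$ with $k\ge1$, and possibly some numbers $2^k-1$. We include $2^k-1$ in $\mathcal Q_v$ when $|v|\le2$. We include it in $\mathcal Q_{0,v}$ when $v=1$ and $k$ is even, or $v=11$ and $k$ is odd. For odd $d$, let $m_v(d)$ and $m_{0,v}(d)$ be the least positive integers $m$ such that $d/m$ lies in $\mathcal Q_v$ and $\mathcal Q_{0,v}$, respectively.

\begin{thm} \label{thm:general}
Let $v$ contain a $1$. For all odd $d\ge1$ and all $l\in\N$ we have
$$A_v(2^ld)=\lambda_v(l)\frac{d}{m_v(d)^2}+O(\sqrt d),\qquad A_v(0,2^ld)=\mu_v(l)\frac{d}{m_{0,v}(d)^2}+O(\sqrt d),$$
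with implied constants depending only on $v$.
\end{thm}

Thus, for odd $d$, the bound $d/2$ in Theorems \ref{thm:Sob1} and \ref{thm:RS} can be replaced by $O(\sqrt d)$, except when $d=m(2^k\pm1)$ with $m\le d^{1/4}$.

Let $\tau$ be the number of trailing zeros of $v$, and put $C_v=2^{-\tau}\mu_v(\tau)$. We will see that this is the constant denoted by $C_v$ in \cite{Sob24}.

\begin{cor} \label{cor:limit}
Let $v$ contain a $1$.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item The limit points of $(A_v(0,d)/d)_{d\ge1}$ are $0$ and the numbers $C_v/(2^lm^2)$. Those of $(A_v(d)/d)_{d\ge1}$ are $0$ and the numbers $\lambda_v(l)/(2^lm^2)$. Here $l\in\N$ and $m\ge1$ is odd.
\item Put $\Lambda_v=\max_{l}2^{-l}\lambda_v(l)$. There are constants $B_{0,v},B'_v$ such that each of the inequalities
$$A_v(0,d)\le C_vd+B_{0,v},\qquad A_v(d)\le\Lambda_vd+B'_v$$
holds for all large $d$, with equality infinitely often.
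\item If $v\notin\{1,11\}$ and $d$ is large, then the first inequality in \textup{(ii)} is an equality precisely when $d=2^\tau(2^k+1)$ for some $k$.
\end{enumerate}
\end{cor}

Part (i) proves Conjecture 1 of \cite{Sob24}. Parts (i) and (ii) solve Problems 1 and 2 of that paper for all patterns containing a $1$. Part (iii) gives its Conjecture 2 for large $d$, but not the explicit threshold proposed there. The equality $\Lambda_v=C_v$ for $v$ ending with a $1$, suggested by the experiments in \cite{Sob24}, turns out to be false (Example \ref{ex:1001}).

The paper is arranged as follows. Section \ref{sec:notation} fixes the notation. In Section \ref{sec:main} we show, for any pattern, that a long progression forces $d$ to lie close to a multiple of a large power of $2$, and we deduce Theorems \ref{thm:RS} and \ref{thm:TM}. Theorem \ref{thm:general} and its corollary are proved in Section \ref{sec:general}. Section \ref{sec:problems} contains two open problems.

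\section{Notation and terminology} \label{sec:notation}

We write $|w|$ for the length of a binary word $w$, $|w|_v$ for the number of occurrences of $v$ in $w$, and $[w]_2$ for the integer that $w$ represents. The empty word is $\epsilon$. The binary expansion of $n$ is $(n)_2$, its length is $\ell(n)$, and $\nu_2$ is the $2$-adic valuation. Digit positions are counted from the right, starting at $0$. A \emph{window} is a set of $|v|$ consecutive positions. All intervals are intervals of integers. The constants implied by $O$, $\ll$ and $\gg$ depend only on $v$.

Fix $v$ and put
$$\kappa=|v|-1,\qquad h=\max\{|v|,2\}.$$
For a word $z$ define $f_z\colon\N\to\F_2$ and its difference sequence by
$$f_z(n)=e_v(2^{|z|}n+[z]_2)\bmod2,\qquad \delta_z(n)=f_z(n)+f_z(n-1)\quad(n\ge1).$$
The terms of a progression of difference $2^ld$ share their last $l$ digits. Hence $A_v(2^ld)$ is the greatest length of a progression of difference $d$ on which some $f_z$ with $|z|=l$ is constant. For $A_v(0,2^ld)$ we take $z=0^l$ and start at $0$.

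We will use two identities. Separating the occurrences of $v$ that meet $z$ gives
\begin{equation} \label{eq:tail}
f_z(n)=f_\epsilon(n)+|z|_v+\sum_{s\in S(z)}\chi_s(n),
\end{equation}
where, for $v=ps$, the function $\chi_s$ indicates that the padded expansion of $n$ ends with $p$. As a multilinear polynomial over $\F_2$ in the last $|p|$ digits of $n$, it has degree $|p|\in[1,\kappa]$. These degrees are distinct, so
\begin{equation} \label{eq:const}
f_x+f_z\text{ is constant if and only if }S(x)=S(z).
\end{equation}
Next, let $k\ge\kappa$ and $0\le L<2^k$. The \emph{label} of $L$ is the word $x$ formed by the first $\kappa$ digits of its $k$-digit expansion. Sorting the occurrences of $v$ by whether they begin to the left of these $k$ digits, we get
\begin{equation} \label{eq:split}
f_z(2^kM+L)=f_x(M)+f_x(0)+f_z(L)\qquad(M\in\N).
\end{equation}

\section{Proof of Theorem \ref{thm:RS} and Theorem \ref{thm:TM}} \label{sec:main}

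\subsection{General approach}

By the pigeonhole principle, some small multiple of $d$ is congruent to a small number $g$ modulo a power of $2$ exceeding $d$. We shift a monochromatic progression by $g$ and locate the color changes of the new progression in two ways. On the one hand, they can occur only when it passes a multiple of a large power of $2$. On the other hand, they must occur at all indices in a residue class modulo a small power of $2$. Comparing the two descriptions severely restricts $d$.

Discarding digits by means of carry propagation goes back to Mauduit and Rivat \cite{MR09}. It was combined with Diophantine approximation by M\"ullner and Spiegelhofer \cite{MS17,Spi20} to obtain estimates on average. Here we apply these ideas to a single difference. Cutting the terms into an upper and a lower part, as in Subsection \ref{sub:runs}, follows the treatment of $d=2^k\pm1$ in \cite{Sob24}.

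The pattern $v$ is arbitrary until Subsection \ref{sub:finish}. We start with the local behavior of $\delta_z$. Part (ii) below is similar in spirit to \cite[Lemma 5.1]{Sob24}.

\begin{lem} \label{lem:local}
Let $j\in\N$, and let $n,n'$ denote positive integers.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item If $2^j\nmid n$ and $n'\equiv n\pmod{2^{j+\kappa}}$, then $\delta_z(n')=\delta_z(n)$. Hence, if $(y,y']$ contains no multiple of $2^j$, then $f_z(y)+f_z(y')$ is unchanged when $y,y'$ are shifted by the same multiple of $2^{j+\kappa}$.
\item There is a positive multiple $\zeta_j$ of $2^j$ with the following property. If $n\equiv\zeta_j\pmod{2^{j+h}}$, then $\delta_z(n)=\delta_z(\zeta_j)$, and $\delta_z(n')\ne\delta_z(n)$ whenever $\nu_2(n'-n)=j+\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
The numbers $n$ and $n-1$ differ only at positions $0,\ldots,\nu_2(n)$. Only windows meeting these positions contribute to $\delta_z(n)$, and they involve no digit of $n$ beyond position $\nu_2(n)+\kappa$. This proves the first claim in (i), and the second follows by summing over $(y,y']$.

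If $v=1$, then $\delta_z(n)=1+\nu_2(n)$ in $\F_2$, and (ii) holds with $\zeta_j=2^{j+1}$. Otherwise let $p$ be the prefix of $v$ of length $\kappa\geq 1$, and put $\zeta_j=[p10^j]_2$. The equality $\delta_z(n)=\delta_z(\zeta_j)$ follows from (i). The only contributing window that contains position $j+\kappa$ is $[j,j+\kappa]$. It reads $p1$ in $n$ and $p0$ in $n-1$, and exactly one of these words is $v$. After the digit at position $j+\kappa$ is changed, neither is $v$.
\end{proof}

\begin{lem} \label{lem:isolated}
Let $F(n)=\sum_{i=1}^s\delta_{z_i}(\alpha_in+\beta_i)$, where the $\alpha_i,\beta_i$ are integers and the $\alpha_i$ are odd. Suppose that for some integer $n_0$ the number $\alpha_in_0+\beta_i$ is divisible by $2^j$ for $i=1$ and for no other $i$. Then for each $c\in\F_2$ there is a residue class modulo $2^{j+h}$ on which $F=c$, wherever $F$ is defined, and on which
$$\alpha_1n+\beta_1\equiv\zeta_j\pmod{2^{j+\kappa}}.$$
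\end{lem}
\begin{proof}
Choose $n_1$ with $\alpha_1n_1+\beta_1\equiv\zeta_j\pmod{2^{j+h}}$. Then $n_1\equiv n_0\pmod{2^j}$. By Lemma \ref{lem:local}(i), the summands with $i>1$ are constant for $n\equiv n_1\pmod{2^{j+\kappa}}$. By part (ii), the first summand is constant on each of the classes of $n_1$ and $n_1+2^{j+\kappa}$ modulo $2^{j+h}$, and its two values differ.
\end{proof}

In this situation we say that the argument $\alpha_1n+\beta_1$ is \emph{isolated modulo $2^j$}.

\subsection{A congruence for the difference} \label{sub:cong}

Let $d$ be odd and $\ell=\ell(d)$. Fix $z$, write $f=f_z$ and $\delta=\delta_z$, and suppose that $f$ is constant on the progression
$$y_n=y_0+nd,\qquad 0\le n<N.$$
Adding a sufficiently large power of $2$ to all terms changes their colors by the same amount. We may therefore assume that $y_0>3d$, which keeps all arguments below positive.

The sum $\sum_{0\le\rho<d}\delta(y_n-\rho)$ vanishes for $1\le n<N$, and its arguments are isolated modulo $2^\ell$. So Lemma \ref{lem:isolated} recovers the known linear bound
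\begin{equation} \label{eq:linear}
N\le2^{\ell+h}\ll d.
\end{equation}

To go further, choose an integer $j\ge1$ and put
$$T=2^{j+h},\qquad N'=N-1-2^{\ell+1+\kappa-j}.$$
Throughout this subsection we assume that
\begin{equation} \label{eq:assume}
T\le d,\qquad N'>2T.
\end{equation}
Divide the residues modulo $2^{\ell+1+\kappa}$ into intervals of length $2^j$. The numbers $0,d,\ldots,2^{\ell+1+\kappa-j}d$ have distinct residues, and two of these fall into the same interval. Hence there are integers $q,g$ with
$$qd\equiv g\pmod{2^{\ell+1+\kappa}},\qquad 0<|q|\le2^{\ell+1+\kappa-j},\qquad 0<g<2^j.$$
Put $P=qd-g$, which is nonzero since $g<d$, and let $K=\nu_2(P)-\kappa$. Then
$$2^K\ge2^{\ell+1}>2d.$$

Let $I$ be the interval of those $n$ for which $n$, $n-1$, $n-q$ and $n-q-1$ all lie in $[0,N)$. It has at least $N'$ elements. For $n\in I$ define
$$G(n)=f(y_n-g)+f(y_{n-1}-g),\qquad W_n=(y_{n-1}-g,\,y_n-g].$$
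Since $W_n-P=(y_{n-q-1},y_{n-q}]$ and $f(y_{n-q-1})=f(y_{n-q})$, we have
$$G(n)=\sum_{y\in W_n}\bigl(\delta(y)+\delta(y-P)\bigr).$$
By Lemma \ref{lem:local}(i), the summands with $2^K\nmid y$ vanish. This gives our first description of $G$:
\begin{equation} \label{eq:top}
G(n)=\begin{cases}\delta(Z)+\delta(Z-P)&\text{if $W_n$ contains a multiple $Z$ of $2^K$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
In particular, if $u_n=(y_n-g)\bmod2^K$, then
\begin{equation} \label{eq:trap}
G(n)=1\quad\Longrightarrow\quad 0\le u_n<d.
\end{equation}
The second description comes from $f(y_n)=f(y_{n-1})$:
\begin{equation} \label{eq:bottom}
G(n)=\sum_{0\le\rho<g}\bigl(\delta(y_n-\rho)+\delta(y_n-d-\rho)\bigr).
\end{equation}

\begin{prop} \label{prop:first}
We have $d=a2^k+b$, where $a\ge1$ and $b$ are odd integers,
$$2^kT\ge2^K,\qquad\text{and}\qquad |b|(N'-2T)<d.$$
\end{prop}
\begin{proof}
A nonempty proper subset of the residues modulo $2^j$ cannot be invariant under adding the odd number $d$. So some element of $[0,g)$ is incongruent to all elements of $[d,d+g)$, and the corresponding argument in \eqref{eq:bottom} is isolated modulo $2^j$. By Lemma \ref{lem:isolated}, $G=1$ on the intersection of $I$ with some class modulo $T$. This intersection has $s\ge\lfloor N'/T\rfloor\ge2$ elements.

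By \eqref{eq:trap}, the corresponding $s$ numbers $u_n$ lie in $[0,d)$. Their successive differences are congruent to $Td$ modulo $2^K$ and lie in $(-d,d)$, so they are all equal. As $T\mid2^K$, the common value is $Tb$ with $b\equiv d\pmod{2^K/T}$. This modulus is even, so $b$ is odd. Finally, $(s-1)T|b|<d$ and $(s-1)T>N'-2T$. It remains to write the positive number $d-b$ as $a2^k$ with $a$ odd.
\end{proof}

By using several residue classes at once, we can replace $|b|$ with $b^2$.

\begin{prop} \label{prop:second}
Let $a,b,k$ be as in Proposition \ref{prop:first}. Let $i$ be an integer, put $U=2^{i+h}$, and assume that
$$j+h\le i+\kappa\le k,\qquad 2^j+|b|\le2^i,\qquad U|b|\le d.$$
Then $b^2(N'-2U)<d$.
\end{prop}
\begin{proof}
We may assume that $N'>2U$. Put $D=d-b$, so that $2^K\mid TD$. Call a class $\mathcal C$ modulo $U$ \emph{active} if $G=1$ on $\mathcal C\cap I$. If $n$ and $n+U$ lie in $\mathcal C\cap I$ for an active $\mathcal C$, then $u_{n+U}-u_n$ and $Ub$ are congruent modulo $2^K$ and at most $d$ in absolute value. Hence they are equal, and
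$$w(\mathcal C)=u_n-nb$$
does not depend on $n\in\mathcal C\cap I$. Note that $w(\mathcal C)\equiv y_0-g+nD\pmod{2^K}$.

Let $\mathcal C,\mathcal C'$ be active. We can choose $n\in\mathcal C$ and $n'\in\mathcal C'$ near opposite ends of $I$ so that $(n'-n)b\ge|b|(N'-2U+1)$. Since $u_{n'}-u_n<d$ and the two classes play symmetric roles, we obtain
\begin{equation} \label{eq:close}
|w(\mathcal C')-w(\mathcal C)|<d-|b|(N'-2U+1).
\end{equation}
It suffices to find active classes with
\begin{equation} \label{eq:far}
|w(\mathcal C')-w(\mathcal C)|\ge\Bigl(1-\frac1{|b|}\Bigr)(d-|b|),
\end{equation}
because \eqref{eq:close} and \eqref{eq:far} together give $|b|(N'-2U)<d/|b|-1$.

Observe that any integer congruent to $D$ modulo $2^K$ has absolute value at least $d-|b|$, as $2^K>2d$. Also, modulo $2^i$ the arguments in \eqref{eq:bottom} are $y_n-\rho$, where $\rho$ runs over $[0,g)$ and over $[b,b+g)$. Since $g+|b|\le2^i$, each $\rho$ lying in exactly one of these intervals gives an argument isolated modulo $2^i$. Lemma \ref{lem:isolated} then provides an active class $\mathcal C_\rho$. As $T\mid2^{i+\kappa}$ and $d\equiv b\pmod T$, we have
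$$y_n\equiv\zeta_i+\rho\pmod T\qquad(n\in\mathcal C_\rho).$$

\textbf{Case I:} $g\le|b|$.

The two intervals are disjoint, so $\mathcal C_0$ and $\mathcal C_b$ exist. For $n\in\mathcal C_0$ and $n'\in\mathcal C_b$ we have $n'-n\equiv1\pmod T$. Thus $w(\mathcal C_b)-w(\mathcal C_0)\equiv D\pmod{2^K}$, and \eqref{eq:far} follows.

\textbf{Case II:} $g>|b|$.

The set $[0,g)\setminus[b,b+g)$ consists of $|b|$ consecutive values of $\rho$. If $|b|=1$, then \eqref{eq:far} holds with $\mathcal C=\mathcal C'$. Otherwise, for $n\in\mathcal C_\rho$ and $n'\in\mathcal C_{\rho+1}$ we have $(n'-n)b\equiv1\pmod T$. Hence the $|b|-1$ differences $w(\mathcal C_{\rho+1})-w(\mathcal C_\rho)$ are congruent modulo $2^K$. By \eqref{eq:close} they have a common value $\gamma$. Moreover, $b\gamma\equiv D\pmod{2^K}$, so $|\gamma|\ge(d-|b|)/|b|$. The first and the last of our classes therefore satisfy \eqref{eq:far}.
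\end{proof}

\subsection{Runs} \label{sub:runs}

Let $f_z$ be constant on $y_0,\ldots,y_{N-1}$ as before, now with any $y_0\ge0$. Suppose that $d=a2^k+b$, where $a\ge1$ and $b$ are odd, $k>\kappa$ and $|b|\le2^{k-\kappa}$. Write
$$y_n=2^kM_n+L_n,\qquad 0\le L_n<2^k.$$
A step from $n$ to $n+1$ adds $(a,b)$ to $(M_n,L_n)$, unless $L_n+b\notin[0,2^k)$. In that case it adds $(a\pm1,b\mp2^k)$, and we call it an \emph{overflow}. The parity of $M_n+L_n$ changes exactly at overflows.

A \emph{run} is a maximal interval of indices $n\in[0,N)$ on which $\lfloor(L_0+nb)/2^{k-\kappa}\rfloor$ is constant. Within a run there is no overflow, and all $L_n$ have the same label. Adjacent runs not separated by an overflow have lexicographically adjacent labels. Every run except possibly the first and the last has at least $\lfloor2^{k-\kappa}/|b|\rfloor$ elements.

\begin{lem} \label{lem:run}
Let $2^j>\max\{a,|b|\}$, and suppose that some run has more than $2^{j+h}$ elements. Then $a=|b|$. Moreover, on this run $M_n\equiv L_n'\pmod{2^j}$, where $L_n'=L_n$ if $b>0$, and $L_n'=-1-L_n$ if $b<0$.
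\end{lem}
\begin{proof}
Let $x$ be the label of the run. If $n-1$ and $n$ belong to the run, then \eqref{eq:split} gives
$$\bigl(f_x(M_n)+f_x(M_n-a)\bigr)+\bigl(f_z(L_n)+f_z(L_n-b)\bigr)=0.$$
The first bracket is a sum of $\delta_x$ at $a$ consecutive arguments. One of them is divisible by $2^j$ if $M_n\bmod2^j<a$, and otherwise none is. The second is a sum of $\delta_z$ at $|b|$ consecutive arguments, and the corresponding condition is $L_n'\bmod2^j<|b|$.

The indices $n$ in question cover all classes modulo $2^{j+h}$, so by Lemma \ref{lem:isolated} no argument is isolated modulo $2^j$. Thus the two conditions are equivalent. They hold for $a$ and $|b|$ classes of $n$ modulo $2^j$, respectively, whence $a=|b|$. Now $M_n-L_n'$ is constant on the run, and adding this constant preserves the set $[0,a)$ modulo $2^j$. Since $0<a<2^j$, the constant is divisible by $2^j$.
\end{proof}

\subsection{Finishing the proof} \label{sub:finish}

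The values at $d=2^k\pm1$ are given by Theorems \ref{thm:oldTM} and \ref{thm:Sob2}. Theorems \ref{thm:RS} and \ref{thm:TM} are therefore consequences of the following statement.

\begin{prop}
Let $v\in\{1,11\}$ and let $d>2^{12}$ be odd. If $A_v(d)>d/2$, then $d=2^k\pm1$ for some $k$.
\end{prop}
\begin{proof}
Here $\kappa\le1$, $h=2$, $z=\epsilon$ and $\ell\ge13$. Take a monochromatic progression with $N\ge(d+1)/2$ and $y_0>3d$. In Subsection \ref{sub:cong} choose $j=4+\kappa$. Then
$$T=2^{6+\kappa}\le128\le\frac{d-1}{32},\qquad N'=N-1-2^{\ell-3}\ge\frac{d-1}4,$$
so \eqref{eq:assume} holds. Proposition \ref{prop:first} gives $d=a2^k+b$ with $k\ge\ell-6\ge7$ and $3|b|(d-1)/16<d$. Thus $|b|\le5$. Now Proposition \ref{prop:second} applies with $i=6$ and $U=256$. It yields $b^2(d-1)/8<d$, so $b=\pm1$. Since $a2^k\le2^\ell$ and $a$ is odd, we also have $a\le63<2^{k-1}$.

We must show that $a=1$. Some run has at least $64$ elements, so if $a\le7$ this follows from Lemma \ref{lem:run} with $j=3$. Suppose then that $a\ge9$. In this case $N>4\cdot2^k$. Define
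$$\Phi(M)=f(M)+f(M+a)+f(M+d)+f(M+a+d).$$

Let $n\le3\cdot2^k$ and let $x$ be the label of $L_n$. The term $y_{n+2^k}=2^k(M_n+d)+L_n$ has the same color as $y_n$, so $f_x(M_n+d)=f_x(M_n)$ by \eqref{eq:split}. We have $f_x(M)=f(M)+M$ if $x=1$, and $f_x=f$ otherwise. Hence $f(M_n)+f(M_n+d)$ depends only on $x$. It follows that
\begin{equation} \label{eq:Phi}
\Phi(M_n)=0\quad\text{if $n<3\cdot2^k$ and $n,n+1$ lie in the same run.}
\end{equation}

Next consider the $M\geq 1$ for which $(M+b,M+b+a]$ contains an odd multiple of $2^{k-1}$. They fill $a$ consecutive classes modulo $2^k$, and for such $M$ the interval contains no other multiple of $2^{k-1}$. Shift the interval by $a2^k$. For $v=1$, Lemma \ref{lem:local}(i) shows that no value of $\delta$ changes. For $v=11$, the lemma shows that exactly one value changes, namely the one at the multiple of $2^{k-1}$. Therefore
$$f(M+d)+f(M+a+d)=f(M+b)+f(M+a+b)+\kappa,$$
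and so
$$\Phi(M)=\delta(M')+\delta(M'+a)+\kappa,\qquad\text{where }M'=M+(b+1)/2.$$
Both arguments are isolated modulo $2$. By Lemma \ref{lem:isolated}, the right-hand side equals $1$ on some class modulo $8$. As $a\ge9$, we obtain a class $\mathcal M$ modulo $2^k$ on which $\Phi=1$.

Overflows occur once every $2^k$ steps. So $[0,3\cdot2^k)$ contains two adjacent blocks of $2^k$ indices, with an overflow between them and none inside. In each block $M_n$ runs through all classes modulo $2^k$. Pick $n_1$ in the first block and $n_2$ in the second with $M_{n_1},M_{n_2}\in\mathcal M$. The overflow changes the parity of $M_n+L_n$, so $L_{n_1}\not\equiv L_{n_2}\pmod2$. However, $n$ and $n+1$ can lie in different runs only when $L_n$ is odd (for $b=1$), or only when $L_n$ is even (for $b=-1$). Thus one of $n_1,n_2$ contradicts \eqref{eq:Phi}.
\end{proof}

\section{Results for a general pattern} \label{sec:general}

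Lemma \ref{lem:run} is useful only if the runs are much longer than $a$ and $|b|$. Our first goal is to show that this is so as soon as $N$ exceeds a large multiple of $\sqrt d$.

\begin{prop} \label{prop:sqrt}
There is a constant $c$, depending only on $v$, with the following property. If $d$ is odd and some $f_z$ is constant on a progression of difference $d$ and length $N\ge c\sqrt d$, then $d=a2^k+b$, where $a\ge1$ and $b$ are odd,
$$2^k\gg N,\qquad\text{and}\qquad|b|\max\{a,|b|\}\ll d/N.$$
\end{prop}
\begin{proof}
Put $H=d/N$. By \eqref{eq:linear} and the assumption,
$$1\ll H\le N/c^2,\qquad H^2\le d/c^2.$$
The implied constants below do not depend on $c$. So for large $c$, any quantity that is $O(H)$ is a small fraction of $N$, and any quantity that is $O(H^2)$ is a small fraction of $d$.

Use the notation of Subsection \ref{sub:cong}, with the least $j\ge1$ such that $2^{\ell+1+\kappa-j}\le N/4$. Then $g<T\ll H$ and $N'\ge2N/3$, and \eqref{eq:assume} holds. Proposition \ref{prop:first} gives $|b|\ll H$ and $2^k\gg N$. In particular, $D=a2^k$ lies between $d/2$ and $2d$. Proposition \ref{prop:second} applies with the least $i$ such that $2^i\ge T+|b|$, and gives $b^2\ll H$. It remains to prove that $a|b|\ll H$.

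Define $J$ by $2^J=2^{\kappa+1}T$ and put $R=2^{J+\kappa}$. Then $R\ll H$, $R|b|<d$, and $\nu_2(P)=K+\kappa<k+J$. We estimate from both sides the size of
$$X=\{n:\ n,n+R\in I,\ G(n)\ne G(n+R)\}.$$

For the lower bound, take any $Z\equiv\zeta_{k+J}\pmod{2^{k+J+h}}$ lying in some $W_n$ with $n-1,n+R+1\in I$. Put $Z'=Z+RD$. Both $Z$ and $Z'$ are multiples of $2^K$, and $\nu_2(Z'-Z)=k+J+\kappa$. Lemma \ref{lem:local}(ii) gives $\delta(Z')\ne\delta(Z)$. Since $2^{k+J}\nmid Z-P$, part (i) gives $\delta(Z'-P)=\delta(Z-P)$. Furthermore, $Z'=Z+Rd-Rb$ lies in $W_{n'+R}$ for some $n'$ with $|n'-n|\le1$. So \eqref{eq:top} shows that
$$G(n)\ne G(n'+R).$$
If $n'=n$, then $n\in X$. Otherwise $G(n')=G(n+R)=0$, because two adjacent intervals $W_s,W_{s+1}$ cannot both contain a multiple of $2^K$. In that case one of $n,n'$ lies in $X$.

The admitted intervals $W_n$ cover at least $Nd/2$ consecutive integers. Distinct choices of $Z$ differ by more than $16d$, so they give distinct elements of $X$. Hence
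\begin{equation} \label{eq:Xlower}
|X|\ge\left\lfloor\frac{Nd}{2^{k+J+h+1}}\right\rfloor\gg\frac{Na}{2^J}.
\end{equation}

For the upper bound, call $n\in I$ \emph{irregular} if $(y_n-b)\bmod2^{k-\kappa}<g$, and \emph{regular} otherwise. Modulo $2^{k-\kappa}$, the numbers $y_n-b$ agree with an $N$-term progression of difference $b$. The number of irregular indices is therefore at most
$$\left(\frac{N|b|}{2^{k-\kappa}}+2\right)\left(\frac g{|b|}+1\right)\ll\frac{NH}{2^k}+\frac H{|b|}.$$
For regular $n$, Lemma \ref{lem:local}(i) lets us shift the pair $y_n-b-g,\,y_n-b$ by $-D$. Together with $f(y_n)=f(y_{n-1})$ this gives
$$G(n)=\bigl(f(y_n)+f(y_n-b)\bigr)+\bigl(f(y_n-g)+f(y_n-g-b)\bigr).$$
The right-hand side is a sum of $2|b|$ terms $\delta(y_n+\beta)$, with shifts $\beta$ independent of $n$. If $n$ and $n+R$ are regular and none of these arguments is divisible by $2^J$, then $G(n)=G(n+R)$ by Lemma \ref{lem:local}(i). Consequently,
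$$|X|\ll\frac{N|b|}{2^J}+\frac{NH}{2^k}+\frac H{|b|}.$$

Comparing this with \eqref{eq:Xlower} and using $2^J\ll H$, we get
$$a\ll|b|+\frac{H^2}{2^k}+\frac{H^2}{N|b|}.$$
The middle term is at most $2a/c^2$, so it can be absorbed into the left-hand side. Thus $a|b|\ll b^2+H^2/N\ll H$.
\end{proof}

We now determine which labels can occur. A word $x$ of length $\kappa$ is called \emph{compatible} with $z$
\begin{itemize}
\item for the sign $+$, if $S(x)=S(z)$;
\item for the sign $-$, if $|v|=1$, or if $|v|=2$ and $S(x)\ne S(z)$.
\end{itemize}
When $|v|\le2$, each $z$ has exactly one compatible word for each sign, and $\lambda_v(l)=2^{-\kappa}$. In the setting of Subsection \ref{sub:runs}, call a run \emph{long} if it has more than $2^{2\kappa+h+2}\max\{a,|b|\}$ elements.

\begin{lem} \label{lem:long}
Suppose that there is a long run with label $x$. Then $a=|b|$, and $x$ is compatible with $z$ for the sign of $b$. On this run, $M_n+L_n$ is even if $b>0$ and odd if $b<0$.
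\end{lem}
\begin{proof}
Put $i=\ell(\max\{a,|b|\})$ and $j=i+2\kappa+1$. Lemma \ref{lem:run} applies with this $j$, and gives $a=|b|$ as well as the claim on parity. For $0\le M<2^{j-\kappa}$ define
$$\Psi(M)=f_x(M)+f_z(M^*),\qquad M^*=\begin{cases}M&\text{if }b>0,\\2^j-1-M&\text{if }b<0.\end{cases}$$

We claim that $\Psi$ is constant. Let $M+a<2^{j-\kappa}$, and choose $n,n+1$ in the run with $M_n\equiv M\pmod{2^j}$. Then $L_n\equiv M^*\pmod{2^j}$. By \eqref{eq:split} and Lemma \ref{lem:local}(i), used with $j-\kappa$,
$$\Psi(M)+\Psi(M+a)=f_z(y_n)+f_z(y_{n+1})=0.$$
So $\Psi$ extends to a function on the integers with period $a$. By Lemma \ref{lem:local}(i), used with $i$, the sum $\Psi(M)+\Psi(M+2^{i+\kappa})$ is constant for $0\le M<2^i$. As $2^i>a$, for the extension it is constant everywhere. The extension thus has the coprime periods $a$ and $2^{i+\kappa+1}$, which proves the claim.

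If $b>0$, then $\Psi=f_x+f_z$ has period $2^\kappa$ by \eqref{eq:tail}, and \eqref{eq:const} gives $S(x)=S(z)$.

Let $b<0$ and $\kappa\ge1$. Restrict $\Psi$ to $M<2^{\kappa+1}$, and use \eqref{eq:tail} to write it as a multilinear polynomial in the digits $\xi_0,\ldots,\xi_\kappa$ of $M$. The variable $\xi_0$ occurs only in the terms $\chi_s$, which do not involve $\xi_\kappa$, and in the contribution of the window $[0,\kappa]$ of $M$ and $M^*$. That contribution is
$$\prod_{t=0}^\kappa(\xi_t+c_t)+\prod_{t=0}^\kappa(\xi_t+c_t+1),$$
with $c_t\in\F_2$ determined by $v$. If $\kappa\ge2$, the monomial $\prod_{t\ne1}\xi_t$ contains both $\xi_0$ and $\xi_\kappa$, so its coefficient in $\Psi$ is $1$. This contradicts the claim. If $\kappa=1$, the coefficient of $\xi_0$ is $1+|S(x)|+|S(z)|$. It must vanish, so $S(x)\ne S(z)$.
\end{proof}

Conversely, compatible labels produce monochromatic progressions. The next lemma extends the constructions in \cite[Propositions 3.1 and 5.4]{Sob24} to arbitrary $z$.

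\begin{lem} \label{lem:construct}
Let $k>\kappa$, and let $L\in[0,2^k)$ range over the numbers with a given label $x$.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item If $x$ is compatible with $z$ for the sign $+$, then $f_z((2^k+1)L)=f_z(0)$.
\item If $x$ is compatible with $z$ for the sign $-$, then $f_z((2^k-1)(2^k-L))$ does not depend on $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:split} with $M=L$ and from \eqref{eq:const}.

In (ii) the argument is $2^kM+L$, where $M=2^k-1-L$ has digits $\xi_0,\ldots,\xi_{k-1}$ complementary to those of $L$. For $v=1$ its digit sum is $k$, and we are done. For $|v|=2$ expand $f_x(M)+f_z(L)$ by \eqref{eq:tail}. Up to additive constants, the window $[t,t+1]$ contributes $\xi_t+\xi_{t+1}$ for $0\le t\le k-2$, and the single term $\chi_s$ contributes $\xi_0$. The remaining windows depend only on $\xi_{k-1}$. Hence so does the whole sum, and $\xi_{k-1}$ is determined by $x$.
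\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We begin with the lower bounds. Let $m$ be $m_v(d)$ or $m_{0,v}(d)$, as appropriate. If $d/m$ is bounded, so is the main term. We may therefore assume that $d=m(2^k\pm1)$ with $k>\kappa+2$.

For a suitable $z\in\{0,1\}^l$ there are $\lambda_v(l)2^k$ consecutive numbers $L$ whose labels are compatible with $z$ for the given sign. Restricting $L$ to a class modulo $m$ and using Lemma \ref{lem:construct}, we obtain the first of the inequalities
\begin{equation} \label{eq:lower}
A_v(2^ld)\ge\lambda_v(l)\frac{2^k}m-1,\qquad A_v(0,2^ld)\ge\mu_v(l)\frac{2^k}m-1.
\end{equation}
For the second take $z=0^l$. With the sign $+$, apply Lemma \ref{lem:construct}(i) to the multiples $L$ of $m$ in $[0,\mu_v(l)2^k)$. With the sign $-$, either $v=1$ and $k$ is even, or $v=11$ and $k$ is odd. Then $\mu_v(l)=2^{-\kappa}$, the label $1^\kappa$ is compatible, and $f_z(2^k-1)=0=f_z(0)$. By Lemma \ref{lem:construct}(ii), $f_z((2^k-1)n)=0$ for $0\le n\le2^{k-\kappa}$, as required. Since $2^k/m=d/m^2+O(1)$, the lower bounds follow.

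For the upper bounds, let $|z|=l$ and let $f_z$ be constant on a progression of difference $d$ and length $N$. We may assume that $N\ge c'\sqrt d$, where $c'\ge c$ is a large constant. Take $a,b,k$ from Proposition \ref{prop:sqrt}. Both $N$ and $2^k/|b|$ are then $\gg c'^2\max\{a,|b|\}$. So Subsection \ref{sub:runs} applies, all runs except possibly the first and the last are long, and at least one run is long. By Lemma \ref{lem:long},
$$d=m(2^k\pm1),\qquad m=a=|b|,\qquad m^2\ll d/N,$$
and the sign $-$ occurs only if $|v|\le2$. In particular, $m\ge m_v(d)$.

Discard the runs that are not long, which removes $O(m)$ indices. On the remaining indices $M_n+L_n$ has constant parity, so there is no overflow. The remaining $L_n$ thus form a progression of difference $\pm m$, and their labels are consecutive words compatible with $z$. Hence
\begin{equation} \label{eq:upper}
N\le\lambda_v(l)\frac d{m^2}+O(m),\qquad m^2\ll d/N.
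\end{equation}
This proves the first formula.

Now let $y_0=0$ and $z=0^l$. We show that $m\ge m_{0,v}(d)$ and that \eqref{eq:upper} holds with $\mu_v(l)$ in place of $\lambda_v(l)$. With the sign $+$, the first run is long and has label $0^\kappa$, so both claims are immediate. With the sign $-$, the index $0$ forms a run by itself, and the second run is long with label $1^\kappa$. This label is therefore compatible, and Lemma \ref{lem:construct}(ii) yields
$$f_z(2^k-1)=f_z(d)=f_z(0)=0.$$
For $v=01$ the left-hand side is $1$. The same is true for $v=10$, where compatibility forces $l\ge1$. For $v=1$ and $v=11$ it equals $k$ and $k-1$ modulo $2$, respectively. Thus $v\in\{1,11\}$ and $2^k-1\in\mathcal Q_{0,v}$. Since $\mu_v(l)=\lambda_v(l)$ for these two patterns, the proof is complete.
\end{proof}

Before deducing the corollary, we compare our constant with that of \cite[Proposition 5.4]{Sob24}. For $|v|\ge2$ it is defined there as $2^{-\tau-\kappa}[x]_2$, where $x$ is the least word of length $\kappa$ such that $|0^\kappa x|_v+|yx|_v+|y0^\tau|_v$ is odd for some $y\in\{0,1\}^\kappa$. Modulo $2$, this sum is $f_x(0)+f_x(n)+f_{0^\tau}(n)$ with $n=[y]_2$, and it vanishes at $n=0$. By \eqref{eq:const}, $x$ is the least word with $S(x)\ne S(0^\tau)$. So the two definitions of $C_v$ agree. The cited proposition also shows that $A_v(0,d)-C_vd$ takes a single value $B_v$ for all $d=2^\tau(2^k+1)$ with $k\ge2\kappa$.

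\begin{proof}[Proof of Corollary \ref{cor:limit}]
If $l\ge\tau$, then $S(0^l)=S(0^\tau)=S(0^\kappa)$, so $\mu_v(l)=2^\tau C_v>0$. If $l<\tau$, then $0^\tau\in S(0^\kappa)\setminus S(0^l)$, so $\mu_v(l)=0$. Both sets listed in (i) are closed, and Theorem \ref{thm:general} shows that they contain all limit points of the respective sequences.

Conversely, fix an odd $m$ and let $d=m(2^k+1)$ with $k$ large. An equality $d=m'(2^{k'}\pm1)$ with $m'<m$ would force $k'$ to be large and $m\equiv\pm m'\pmod{2^{\min\{k,k'\}}}$, which is impossible. Hence $m_v(d)=m_{0,v}(d)=m$, and the differences $2^ld$ produce every nonzero point listed. These points accumulate at $0$, so (i) follows.

In (ii) the two inequalities are treated alike, so we consider the second. If $d$ is large and $A_v(d)\ge\Lambda_vd$, then \eqref{eq:upper} applies to the odd part of $d$, with $m=O(1)$. Thus $A_v(d)-\Lambda_vd$ is bounded above. By \eqref{eq:lower}, it is bounded below along $d=2^l(2^k+1)$, where $l$ attains the maximum defining $\Lambda_v$. Since $\Lambda_v$ is rational, the values of $A_v(d)-\Lambda_vd$ have a common denominator. Their upper limit $B'_v$ is therefore finite, attained infinitely often, and exceeded only finitely often.

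In (iii), if $d$ is large and not of the form $2^\tau(2^k+1)$, then Theorem \ref{thm:general} gives $A_v(0,d)\le C_vd/2+O(\sqrt d)$. For large $d$ of that form we have $A_v(0,d)=C_vd+B_v$, as recalled above. So (iii) holds, with $B_{0,v}=B_v$.
\end{proof}

\begin{ex} \label{ex:1001}
Let $v=1001$. Among the words $x$ of length $3$, only $000$ has $S(x)=\varnothing$, while the four words beginning with $1$ have $S(x)=\{1\}$. Hence $C_v=\lambda_v(0)=1/8$ and $\lambda_v(l)=1/2$ for $l\ge1$, so $\Lambda_v=1/4$. Explicitly, the numbers $[ww1]_2$, where $w$ has length $k\ge3$ and begins with a $1$, form a monochromatic progression of difference $2(2^k+1)$ and length $2^{k-1}$. It is asymptotically twice as long as the one starting at $0$.
\end{ex}

\section{Further problems} \label{sec:problems}

We do not know the true size of the error term in Theorem \ref{thm:general}. For $\mathbf t$ and $\mathbf r$ its exponent cannot be lowered below $1/3$. To see this, let
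$$d=3\cdot2^{3k}+3\cdot2^{2k}+2^k+1,\qquad k\ge4.$$
For $n<2^{k-3}$, the expansion of $nd$ consists of the $k$-digit blocks $3n,3n,n,n$, each beginning with a $0$. So $\At(0,d)$ and $\Ar(0,d)$ are $\gg d^{1/3}$.

On the other hand, the main terms are bounded, because $d$ has no representation $m(2^{k'}\pm1)$ with $m<2^{k'}$. With the sign $-$, the digit sum of $d$ would be $k'$, giving $k'=6$ and $d<2^{12}$. With the sign $+$, the positions $2k+1,3k,3k+1$ of the upper three ones would be a translate of $0,k,2k$.

\begin{prob}
Does Theorem \ref{thm:general} hold with the error term $O(d^{1/3})$?
\end{prob}

Our proof of Corollary \ref{cor:limit}(ii) does not evaluate $B'_v$. Theorems \ref{thm:RS} and \ref{thm:TM} give $B'_{11}=7/2$ and $B'_1=5$.

\begin{prob}
Find $B'_v$ for a general pattern, and describe the large $d$ for which $A_v(d)=\Lambda_vd+B'_v$.
\end{prob}

\begin{thebibliography}{11}

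\bibitem{AGMNS24}
I.~Aedo, U.~Grimm, N.~Ma\~nibo, Y.~Nagai, and P.~Staynova, \emph{Monochromatic arithmetic progressions in automatic sequences with group structure}, J. Combin. Theory Ser. A \textbf{203} (2024), 105831.

\bibitem{AGNS22}
I.~Aedo, U.~Grimm, Y.~Nagai, and P.~Staynova, \emph{Monochromatic arithmetic progressions in binary Thue--Morse-like words}, Theoret. Comput. Sci. \textbf{934} (2022), 65--80.

\bibitem{JR25}
G.~Joshi and D.~Rust, \emph{Monochromatic arithmetic progressions in the Fibonacci, Thue--Morse, and Rudin--Shapiro words}, 2025, arXiv:2501.05830.

\bibitem{MR09}
C.~Mauduit and J.~Rivat, \emph{La somme des chiffres des carr\'es}, Acta Math. \textbf{203} (2009), 107--148.

\bibitem{MSS11}
J.~F. Morgenbesser, J.~Shallit, and T.~Stoll, \emph{Thue--Morse at multiples of an integer}, J. Number Theory \textbf{131} (2011), 1498--1512.

\bibitem{MS17}
C.~M\"ullner and L.~Spiegelhofer, \emph{Normality of the Thue--Morse sequence along Piatetski-Shapiro sequences, II}, Israel J. Math. \textbf{220} (2017), 691--738.

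\bibitem{Par17}
O.~G. Parshina, \emph{On arithmetic index in the generalized Thue--Morse word}, Combinatorics on Words, Lecture Notes in Comput. Sci., vol. 10432, Springer, Cham, 2017, pp.~121--131.

\bibitem{Sob24}
B.~Sobolewski, \emph{On monochromatic arithmetic progressions in binary words associated with pattern sequences}, arXiv:2204.05287; journal version in Theoret. Comput. Sci. \textbf{1018} (2024), 114815. Statement numbers refer to the arXiv version.

\bibitem{Git}
B.~Sobolewski, \emph{Monochromatic arithmetic progressions}, data repository, 2022, \url{https://github.com/BartoszSobolewski/Monochromatic-arithmetic-progressions}.

\bibitem{Spi20}
L.~Spiegelhofer, \emph{The level of distribution of the Thue--Morse sequence}, Compos. Math. \textbf{156} (2020), 2560--2587.

\bibitem{vdW27}
B.~L. van~der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.

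\end{thebibliography}

\end{document}
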